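\documentclass{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{xspace,enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newsavebox{\mybox}
\newenvironment{problem}[1]
{\begin{center}\begin{lrbox}{\mybox}\begin{minipage}{0.96\columnwidth}#1\\}
{\end{minipage}\end{lrbox}\fbox{\usebox{\mybox}}\end{center}}

\newcommand{\AMSQ}{\textsc{Auxiliary Minimal Suffix Queries}\xspace}
\newcommand{\MSQ}{\textsc{Minimal Suffix Queries}\xspace}
\newcommand{\GMSQ}{\textsc{Generalized Minimal Suffix Queries}\xspace}
\newcommand{\MRQ}{\textsc{Minimal Rotation Queries}\xspace}

\newcommand{\dol}{\$}
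\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sig}{\Lambda}
\newcommand{\MinSuf}{\mathrm{MinSuf}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\mis}{\vartriangleleft}

\title{Minimal Suffix and Rotation of a Substring:\\ A Short Proof of the Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kociumaka (CPM 2016) showed that a text can be preprocessed in linear time so that the lexicographically smallest non-empty suffix and the smallest rotation of any substring are found in constant time.
For a concatenation of $k$ substrings, his queries take $\Oh(k^2)$ time.
We give a simpler proof of these results, with the same deterministic bounds in the same model.

Our data structure is the suffix tree of the reversed text, flattened to logarithmic height.
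Each node inherits its answers from its parent, up to a single new candidate.
This one tree serves substrings of all lengths and replaces the sampling, the $\log^*$-depth recursion, and the tables of order-isomorphism classes in the original solution.
The combinatorial part is elementary and does not use Lyndon factorizations.
\end{abstract}

\section{Introduction}

The smallest suffix and the smallest rotation of a string are basic objects in the theory of Lyndon words.
The former is the last factor of the Lyndon factorization~\cite{CFL}, and the latter is the usual representative of a conjugacy class.
Duval~\cite{Duval} showed how to find both in linear time.
When they are needed for many substrings of one text $T$ of length $n$, it pays to preprocess $T$ for the following queries.

\begin{problem}{\MSQ}
For positions $\ell\le r$, find the length of the smallest non-empty suffix of $T[\ell..r]$.
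\end{problem}
\begin{problem}{\MRQ}
For positions $\ell\le r$, find a shift that turns $T[\ell..r]$ into its smallest rotation.
\end{problem}
\begin{problem}{\GMSQ}
For substrings $v_1,\ldots,v_k$ specified by their positions in $T$, find the length of the smallest non-empty suffix of $v_1\cdots v_k$.
\end{problem}

Kociumaka~\cite{Koc} proved that $\Oh(n)$ preprocessing time and space suffice to answer the first two queries in $\Oh(1)$ time and the third in $\Oh(k^2)$ time.
His main theorem also gives $\Oh(k)$ time for the auxiliary queries defined in Section~\ref{sec:gmsq}, from which the last two bounds follow.
We reprove all of this.
Theorems~\ref{thm:msq}, \ref{thm:main}, and~\ref{thm:rot} below are Theorems~4.9, 5.10, and~6.3 of~\cite{Koc} (we use the numbering of the arXiv version).
As in that paper, the algorithms are deterministic, they run on a word RAM with $\Omega(\log n)$-bit words, and the letters are integers bounded by $n^{\Oh(1)}$.

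The original solution stores data for a sample of fragments, chosen according to their end positions.
This yields a recursion of depth $\Oh(\log^* n)$, which is cut short by tabulating all order-isomorphism classes of short strings.
Both stages are then redone for concatenations.
The first needs a trie with a quadratic-size collection of fusion trees, and the second needs a procedure that translates a query into a short block of the text.

We save work in a different way, by sharing it between occurrences of the same substring.
It is known that, apart from one candidate given by the suffix array, the minimal suffix of $v$ is that of the right half of $v$~\cite{BKS,BGKKS}.
The same holds for any suffix $\mu$ of $v$ such that no longer suffix is repeated in $v$.
This is exactly the situation along an edge of the suffix tree of the reversed text.
Steps of these two kinds together give a tree with $\Oh(n)$ nodes and height $\Oh(\log n)$, whose nodes are processed top-down in constant time each.
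For \MSQ, the whole argument consists of Lemma~\ref{lem:minsuf} and Section~\ref{sec:msq}.
The other queries use the same tree, with one bit mask and one text position added to each node.

\paragraph{Applications.}
The consequences drawn in~\cite{Koc} carry over.
In Section~\ref{sec:app} we recall how to obtain the smallest rotation and the Lyndon factorization of a concatenation of substrings.

\paragraph{Related work.}
\MSQ were introduced by Babenko, Kolesnichenko, and Starikovskaya~\cite{BKS}.
Babenko et al.~\cite{BGKKS} achieved $\Oh(\tau)$ query time after $\Oh(n\log n/\tau)$ preprocessing for $1\le\tau\le\log n$.
We know of no proof of the optimal bounds other than that of~\cite{Koc}.

Several of our ingredients come from this line of work, and we prove them in the form we need.
Lemmas~\ref{lem:minsuf} and~\ref{lem:cand} are arguments from~\cite{BKS,BGKKS} under a weaker hypothesis, and bit masks of logarithmically many candidates appear in~\cite{BGKKS}.
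Significant suffixes and their dependence on the appended string are due to I et al.~\cite{INIBT}.
Lemma~\ref{lem:extend} is the counterpart of~\cite[Lemma~3.9]{Koc}, and searching a few suffixes with a fusion tree on their ranks is~\cite[Fact~5.7]{Koc}.
The property of suffix tree edges that we use is the end-position equivalence of Blumer et al.~\cite{Blumer}.
Constant-time search among $\Oh(\log n)$ ancestors is known from work on weighted ancestors~\cite{GLN,BKPR}.
We give a direct argument for it and do not use the much harder main results of those two papers.
Our contribution is the tree of Lemma~\ref{lem:tree} as a carrier of the answers, together with the treatment of concatenations through Lemmas~\ref{lem:triple} and~\ref{lem:jump}.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} lists the standard tools and Section~\ref{sec:comb} contains the combinatorics.
In Section~\ref{sec:msq} we build the tree and answer \MSQ; this part can be read directly after Lemma~\ref{lem:minsuf}.
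Section~\ref{sec:gmsq} handles concatenations and Section~\ref{sec:app} the applications.

\section{Preliminaries}\label{sec:prelim}

Strings are over an integer alphabet $\Sigma$ and are ordered lexicographically by $\prec$, with a proper prefix being smaller.
An extra letter $\dol$ is larger than all letters of $\Sigma$.
Prefixes and suffixes may be empty, and $\eps$ is the empty string.
We write $\lcp$ and $\lcs$ for the lengths of the longest common prefix and suffix.
A \emph{fragment} is an occurrence $T[\ell..r]$ of a substring, stored by its endpoints.
We abbreviate $T[\ell..n]$ to $T[\ell..]$ and $T[1..r]$ to $T[..r]$.
A \emph{$k$-fragment} is a concatenation of at most $k$ fragments.

We write $x\mis y$ if $x\prec y$ and $x$ is not a prefix of $y$.
The following properties of the order are used throughout.

\begin{observation}\label{obs:order}
\begin{enumerate}[(a)]
\item If $x\mis y$, then $xu\prec yu'$ for all $u,u'$. Hence, if $xu\preceq yu'$ and $yz\preceq xz'$ for some $u,u',z,z'$, then one of $x,y$ is a prefix of the other.
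\item If $yw\prec w$, then $y^{i+1}w\prec y^iw$ for all $i\ge0$. The same holds with $\succ$.
\item A string lying between two strings that start with $x$ also starts with $x$.
\end{enumerate}
\end{observation}

We also need a well-known consequence of the periodicity lemma~\cite{FW65}, which says that a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

\begin{fact}\label{fct:prog}
If $|v|<2|z|$, then the starting positions of $z$ in $v$ form an arithmetic progression.
\end{fact}
\begin{proof}
Let $p$ and $q$ be the gaps between three consecutive occurrences.
They are periods of $z$ and $p+q<|z|$, so $g=\gcd(p,q)$ is a period of $z$.
Neighboring occurrences overlap by at least $g$ letters, so the part of $v$ covered by the three has period $g$.
Thus $z$ occurs there every $g$ positions, and $p=q=g$.
\end{proof}

\paragraph{Suffix arrays and suffix trees.}
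The next theorem combines suffix and LCP arrays with range minimum queries.

\begin{theorem}[see~\cite{CHL,BFC,Farach}]\label{thm:esa}
After $\Oh(n)$-time preprocessing of $T$, each of the following takes $\Oh(1)$ time:
computing $\lcp$ and $\lcs$ of two fragments, computing the lexicographic rank of a suffix of $T$ among all suffixes, and finding the smallest of $T[i..],\ldots,T[j..]$ for given $i\le j$.
\end{theorem}

Proceeding piece by piece, we get $\lcp$, $\lcs$, and the order of two $k$-fragments in $\Oh(k)$ time, also if they are followed by $\dol$.
In $\Oh(n)$ time we can also build the suffix tree of the reversed text~\cite{Farach}, which is the compacted trie of the reversed prefixes of $T$.
We keep an explicit node for every prefix, and we identify each node with the unreversed string that it represents, stored as a fragment.
Thus the ancestors of a node are suffixes of it.

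\paragraph{Fusion trees.}
We store a subset of a list of length $\Oh(\log n)$ as a \emph{mask} of $\Oh(\log n)$ bits.
Unions, intersections, and the first or last element of a mask take constant time~\cite{FW93}.

\begin{theorem}[P\u{a}tra\c{s}cu and Thorup~\cite{PT}]\label{thm:fus}
A set $A$ of $\Oh(\log n)$ word-size integers can be preprocessed in $\Oh(|A|)$ time so that the number of its elements smaller than a given integer is found in $\Oh(1)$ time.
\end{theorem}

\begin{corollary}\label{cor:mask}
A list of $\Oh(\log n)$ word-size integers can be sorted and preprocessed in time linear in its length so that the mask of its entries smaller than a given integer is found in $\Oh(1)$ time.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:fus} to the distinct values and bucket the entries by rank.
For each rank, store the mask of the entries of smaller rank.
\end{proof}

\section{Combinatorics of minimal suffixes}\label{sec:comb}

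Let $\MinSuf(v)$ be the smallest non-empty suffix of a non-empty string $v$.
The following definition describes the suffixes of $v$ from which $v$ can inherit its answers.

\begin{definition}
A proper suffix $\mu$ of $v$ is a \emph{base} of $v$ if every suffix $z$ of $v$ that is longer than $\mu$ and occurs in $v$ more than once satisfies $|v|<2|z|$.
\end{definition}

Note that a base $\mu$ of $v$ is also a base of every suffix of $v$ longer than $\mu$.

\begin{lemma}\label{lem:minsuf}
Let $\mu$ be a base of $v=T[\ell..r]$, and let $T[m..]$ be the smallest of $T[\ell..],\ldots,T[r-|\mu|..]$.
Then $\MinSuf(v)=T[m..r]$, or $\mu\ne\eps$ and $\MinSuf(v)=\MinSuf(\mu)$.
\end{lemma}
\begin{proof}
Suppose that $s=\MinSuf(v)=T[j..r]$ is longer than $\mu$ and $j\ne m$.
Since $s\prec T[m..r]$ and $T[m..]\prec T[j..]$, the string $s$ is a proper prefix of $T[m..r]$.
Hence $s$ occurs twice in $v$, and so $|v|<2|s|$.
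The two occurrences overlap, and the overlap is a non-empty proper prefix of $s$ that is also a suffix of $s$.
It is a suffix of $v$ smaller than $s$, a contradiction.
\end{proof}

\subsection{Significant suffixes}

A \emph{continuation} is a string over $\Sigma$, possibly followed by one $\dol$.
For $v\in\Sigma^*$ and a continuation $w$, let $\opt(v,w)$ be the suffix $s$ of $v$ that minimizes $sw$.
The suffixes obtained in this way are called \emph{significant}~\cite{INIBT}, and $\Sig(v)$ is the set of them.
It contains $\eps=\opt(v,\eps)$ and $\tp(v):=\opt(v,\dol)$.
We list sets of suffixes by decreasing length, and the \emph{successor} of an element is the next one in this order.

\begin{lemma}\label{lem:basic}
Let $v\in\Sigma^*$ and let $w,w'$ be continuations.
\begin{enumerate}[(a)]
\item Every significant suffix of $v$ is a prefix of $\tp(v)$.
\item If $s,t$ are suffixes of $v$ such that $t$ is a prefix of $s$ and $sw\prec tw$, then $|\opt(v,w)|>|t|$.
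\item If $w\preceq w'$, then $|\opt(v,w)|\le|\opt(v,w')|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $t=\opt(v,w)$ and $s=\tp(v)$. As $tw\preceq sw$ and $s\dol\preceq t\dol$, one of $s,t$ is a prefix of the other. The second inequality rules out $s$ being a proper prefix of $t$.

(b) Write $s=ty$, so that $yw\prec w$. For every suffix $z$ of $t$, the string $zy$ is a suffix of $v$ and $zyw\prec zw$. Hence $\opt(v,w)\ne z$.

(c) Suppose that $s=\opt(v,w)$ is longer than $t=\opt(v,w')$. From $sw\prec tw$ and $tw'\prec sw'$ we get $s=ty$ with $y\ne\eps$ and $yw\prec w\preceq w'\prec yw'$.
Then $y^iw\prec w\prec y^iw'$ for all $i\ge1$, so $w$ starts with every power of $y$. This is impossible.
\end{proof}

The next lemma gives a local test for being significant.
It also provides a continuation that selects the tested suffix and is itself a substring of $v$.

\begin{lemma}\label{lem:triple}
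Let $L\supseteq\Sig(v)$ be a set of suffixes of $v$ that are all prefixes of $\tp(v)$.
Let $s,t,t'$ be three consecutive elements of $L$, and write $s=ty$ and $t=t'y'$.
\begin{enumerate}[(a)]
\item If $yy'=y'y$, then $t\notin\Sig(v)$.
\item Otherwise $y'y\mis y$, and $\opt(v,w)=t$ for every continuation $w$ that starts with $y'y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $t=\opt(v,w)$, then $y'w\prec w\prec yw$, and hence $(y')^{|y|}w\prec w\prec y^{|y'|}w$.
But $(y')^{|y|}$ and $y^{|y'|}$ commute and have the same length, so they are equal, a contradiction.

(b) Both $t'y'$ and $t'y'y$ are suffixes of $v$, so $y'y$ ends with $y'$, as does $yy'$.
These two strings therefore differ within their first $|y|$ letters, that is, $y\mis y'y$ or $y'y\mis y$.
Now $t'y$ is a suffix of $v$, and $\tp(v)$ starts with $t'y'y$.
The first case would give $t'y\mis\tp(v)$, contrary to the definition of $\tp(v)$.
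Hence $y'y\mis y$.

Let $w$ start with $y'y$, so that $w\mis y$.
Then $tw\mis s$, and all elements of $L$ longer than $t$ start with $s$, so $|\opt(v,w)|\le|t|$.
Also $y'w\mis y'y$, which gives $y'w\prec w$ and $tw\prec t'w$.
By Lemma~\ref{lem:basic}(b), $|\opt(v,w)|>|t'|$.
Since $\opt(v,w)\in L$, it equals $t$.
\end{proof}

We can now describe how a string inherits significant suffixes from its base.

\begin{lemma}\label{lem:extend}
Let $\mu$ be a base of $v$. Among the suffixes of $v$ longer than $\mu$, let $c$ minimize $c\dol$.
\begin{enumerate}[(a)]
\item For every continuation $w$, we have $\opt(v,w)\in\{c,\opt(\mu,w)\}$.
\item If $\tp(\mu)\dol\prec c\dol$, then $\Sig(v)=\Sig(\mu)$. Otherwise, let
\[L=\{c\}\cup\{t\in\Sig(\mu): |t|\le\lcp(c,\tp(\mu))\}.\]
Then $\Sig(v)$ is $L$ without its second element if $|L|\ge3$ and the first three elements satisfy $yy'=y'y$ in the notation of Lemma~\ref{lem:triple}. In all other cases $\Sig(v)=L$.
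\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $t=\opt(v,w)$. If $|t|\le|\mu|$, then $t=\opt(\mu,w)$.
Otherwise, Lemma~\ref{lem:basic}(a) shows that $\tp(v)=c$ and that $t$ is a prefix of $c$.
Suppose that $t\ne c$. Then $t$ occurs twice in $v$, so $|c|\le|v|<2|t|$.
Write $c=ut$. As $0<|u|<|t|$ and $t$ is a prefix of $c$, we have $t=ut'$ for a shorter suffix $t'$ of $v$.
Prepending $u$ to both sides of $tw\prec t'w$ gives $cw\prec tw$, a contradiction.

(b) In the first case $\tp(v)=\tp(\mu)$. No significant suffix of $v$ is then longer than $\mu$, so $\opt(v,w)=\opt(\mu,w)$ for all $w$.
In the second case $\tp(v)=c$.
By Lemma~\ref{lem:basic}(a), $L$ consists of the prefixes of $c$ in $\{c\}\cup\Sig(\mu)$, and so by (a) it contains $\Sig(v)$.
Its extreme elements $c$ and $\eps$ are significant, and Lemma~\ref{lem:triple} decides each of the others.
Except for the second element, each of them has the same two neighbors in $L$ as in $\Sig(\mu)$.
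It passes the test because it is significant in $\mu$.
\end{proof}

The last lemma lets us move the beginning $x$ of a continuation over to the string being searched.
If this is needed at all, then the resulting string is a substring of $v$.

\begin{lemma}\label{lem:jump}
Let $v,x\in\Sigma^*$ and let $w$ be a continuation. Put $a=\opt(v,x\dol)$, $b=\opt(v,x)$, and $s=\opt(v,xw)$.
If $s\notin\{a,b\}$, then $a$ has a successor $a'$ in $\Sig(v)$, the string $a'x$ is a prefix of $a$, and $\opt(a'x,w)=sx$.
\end{lemma}
\begin{proof}
Since $x\preceq xw\preceq x\dol$, Lemma~\ref{lem:basic}(c) gives $|b|<|s|<|a|$.
Thus $a'$ exists, $|a'|\ge|s|>|b|$, and $a'$ has a successor $a''$.
Write $a=a'y$ and $a'=a''y'$.
By Lemma~\ref{lem:triple}, $\opt(v,y'y)=a'$ and $y'y\prec y$.
As $a'$ is longer than $b$, Lemma~\ref{lem:basic}(c) gives $x\prec y'y\prec y$.
On the other hand, $ax\dol\prec a'x\dol$ gives $y\prec yx\dol\prec x\dol$.
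Hence $y$ starts with $x$, and $a'x$ is a prefix of $a$.

Both $sx$ and $bx$ are suffixes of $a'x$.
We have $bx\prec sx$ but $sxw\prec bxw$, so $bx$ is a prefix of $sx$.
By Lemma~\ref{lem:basic}(b), $\opt(a'x,w)$ is longer than $bx$.
It therefore has the form $tx$ for a suffix $t$ of $v$, and the best such $t$ is $s$.
\end{proof}

\section{Answering \MSQ}\label{sec:msq}

In this section we select $\Oh(n)$ substrings among which every non-empty fragment has a base, and we show how to find such a base in constant time.

\begin{lemma}\label{lem:tree}
In $\Oh(n)$ time one can build a tree $\T$ with $\Oh(n)$ nodes and height $\Oh(\log n)$ whose nodes are fragments of $T$.
Its root is $\eps$, every prefix of $T$ has a node, and the parent of each non-root node $\nu$ is a base of $\nu$.
\end{lemma}
\begin{proof}
We start with the suffix tree of the reversed text, in which the parent $\mu$ of a node $\nu$ is already a base of $\nu$.
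To see this, let $z$ be a suffix of $\nu$ longer than $\mu$.
If an occurrence of $z$ in $T$ ends at position $e$, then the node $T[..e]$ lies in the subtree of $\nu$, so an occurrence of $\nu$ also ends at $e$.
A second occurrence of $z$ inside the leftmost occurrence of $\nu$ would thus yield an occurrence of $\nu$ further to the left.
Hence $z$ occurs in $\nu$ only once.

Let the \emph{level} of a node $\nu$ be $\lceil\log_2(|\nu|+1)\rceil$.
Whenever $\nu$ has the same level as its parent, we reattach $\nu$ to its highest ancestor $\mu$ of that level.
This takes one top-down pass.
The new parent is a base of $\nu$ because $|\nu|<2|\mu|$.
In the resulting tree, a path from the root has at most two nodes of each level.
\end{proof}

To search the paths of $\T$, we cover it with small subtrees.
Cut the preorder list of $\T$ into runs of $\lceil\log_2(n+1)\rceil$ nodes, the last one possibly shorter.
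A \emph{group} consists of a run and all ancestors of its first node.
Groups have $\Oh(\log n)$ nodes each and $\Oh(n)$ nodes in total.
A group contains all ancestors of each of its nodes: subtrees are intervals in preorder, so an ancestor that precedes the run is also an ancestor of the first node of the run.

We number the nodes of each group in preorder and represent sets of its nodes by masks.
If a set lies on a path from the root, then its lowest node is the last element of its mask.

\begin{lemma}\label{lem:base}
After $\Oh(n)$-time preprocessing, given a non-empty fragment $v$, we can find in $\Oh(1)$ time a node $\mu$ of $\T$ that is a base of $v$, along with a group containing $\mu$.
\end{lemma}
\begin{proof}
In each group, we compute top-down the mask of ancestors of every node, and we apply Corollary~\ref{cor:mask} to the lengths of the nodes.
Given $v=T[\ell..r]$, take the group whose run contains the node $T[..r]$.
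Intersecting two masks, we find the lowest ancestor $\mu$ of this node with $|\mu|<|v|$.
The next node $\nu$ on the path from $\mu$ to $T[..r]$ has $v$ as a suffix.
Since $\mu$ is a base of $\nu$, it is a base of $v$.
\end{proof}

\begin{theorem}\label{thm:msq}
A text of length $n$ can be preprocessed in $\Oh(n)$ time and space so that \MSQ take $\Oh(1)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:minsuf} and Theorem~\ref{thm:esa}, the answer for a fragment is obtained in constant time from the answer for any of its bases.
We use this top-down in $\T$ to store $|\MinSuf(\nu)|$ at every non-root node $\nu$.
For a query, we use it once more with the base supplied by Lemma~\ref{lem:base}.
\end{proof}

\section{Answering \GMSQ}\label{sec:gmsq}

As in~\cite{Koc}, we reduce \GMSQ to the following problem.

\begin{problem}{\AMSQ}
For a fragment $v$ and a $k$-fragment $w$, find $\opt(v,w)$, and thereby the smallest string $sw$ in which $s$ is a possibly empty suffix of $v$.
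\end{problem}

We first solve it for $k=1$ and then show that the pieces of a longer continuation can be merged one at a time.

\subsection{Continuations with one fragment}

We need two subroutines. The first computes the new candidate of Lemma~\ref{lem:extend}.

\begin{lemma}\label{lem:cand}
Given a fragment $v$ and a base $\mu$ of $v$, the suffix $c$ of Lemma~\ref{lem:extend} can be found in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
Let $v=T[\ell..r]$, let $m$ be as in Lemma~\ref{lem:minsuf}, and let $z=T[m..r]$.
We have $c\dol\preceq z\dol$, while $T[m..]$ is no larger than the suffix of $T$ that begins where $c$ does.
As in Lemma~\ref{lem:basic}(a), it follows that $z$ is a prefix of $c$.
In particular, $c=z$ if $z$ occurs in $v$ only once.

Otherwise $|v|<2|z|$. By Fact~\ref{fct:prog}, the occurrences of $z$ in $v$ start at positions $m-ip$ for $0\le i\le e$, where $e\ge 1$ and $0<p<|z|$.
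With $u=z[1..p]$, the suffixes of $v$ starting there are $u^iz$.
Each is a proper prefix of the next, so $c=u^ez$.
To find $p$, note that $T[m..]\prec uT[m..]$, so the strings $T[m-ip..]=u^iT[m..]$ increase with $i$.
Let $T[m'..]$ be the smallest of $T[\ell..],\ldots,T[m-1..]$.
It lies between $T[m..]$ and $T[m-p..]$, so it starts with $z$, and therefore $m'=m-p$.

The algorithm thus returns $z$ if $m=\ell$ or $z$ does not occur at $m'$.
Otherwise it sets $p=m-m'$ and finds $e$ as the largest exponent such that $u^e$ is a suffix of $T[\ell..m-1]$, namely
$e=1+\lfloor\lcs(T[\ell..m'-1],T[\ell..m-1])/p\rfloor$.
\end{proof}

The second subroutine extends Corollary~\ref{cor:mask} to strings.

\begin{lemma}\label{lem:strmask}
A list of $\Oh(\log n)$ suffixes of $T$ can be preprocessed in time linear in its length so that, given a non-empty fragment $x$ and $q\in\{x,x\dol\}$, the mask of entries smaller than $q$ is found in $\Oh(1)$ time.
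\end{lemma}
\begin{proof}
Apply Corollary~\ref{cor:mask} to the lexicographic ranks of the suffixes, obtaining the sorted list $Z_1\preceq\cdots\preceq Z_h$.
Store, for each $i$, the mask of $Z_1,\ldots,Z_i$ in the original list.
Apply the corollary also to the values $\lcp(Z_j,Z_{j+1})$.

Given $x=T[\ell..r]$, find the number $i$ of entries smaller than $T[\ell..]$.
An entry that does not start with $x$ compares in the same way with $x$, $x\dol$, and $T[\ell..]$.
The entries that start with $x$ form a range $Z_f,\ldots,Z_g$, which contains $Z_i$ or $Z_{i+1}$ unless it is empty.
We test these two entries, as far as they exist.
If the range is empty, the answer consists of the first $i$ entries.
Otherwise, the nearest indices $j$ on either side with $\lcp(Z_j,Z_{j+1})<|x|$ delimit the range, and we read them from the mask of all such $j$.
The answer then consists of the first $f-1$ entries for $q=x$ and the first $g$ entries for $q=x\dol$.
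\end{proof}

We now attach significant suffixes to the tree.
For a non-root node $\nu$, let $c(\nu)$ be the suffix computed by Lemma~\ref{lem:cand} with the parent as the base, and let $c(\eps)=\eps$.
The lengths $|c(\nu)|$ strictly increase down every path.
By Lemma~\ref{lem:extend}, each element of $\Sig(\nu)$ is $c(\rho)$ for a unique node $\rho$ on the path from the root to $\nu$.
So, within a group, $\Sig(\nu)$ can be stored as a mask of nodes.

In each group we apply Corollary~\ref{cor:mask} to the lengths $|c(\nu)|$.
This lets us restrict a mask to the suffixes up to a given length, and in particular find successors, in constant time.
We then compute the masks $\Sig(\nu)$ top-down by Lemma~\ref{lem:extend}(b), starting from $\Sig(\eps)=\{\eps\}$.
A node costs $\Oh(1)$ mask operations and comparisons of $2$-fragments, so the total time is $\Oh(n)$.

\begin{lemma}\label{lem:one}
After $\Oh(n)$-time preprocessing, given fragments $v$ and $x\ne\eps$, we can compute $\opt(v,x)$ and $\opt(v,x\dol)$ in $\Oh(1)$ time.
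\end{lemma}
\begin{proof}
We give each node $\nu$ a suffix $Z_\nu$ of $T$.
Suppose that $s=c(\nu)$ belongs to $\Sig(\nu)$ and is followed there by two elements $t,t'$.
Write $s=ty=t'y'y$ as in Lemma~\ref{lem:triple}.
Then $Z_\nu$ is the suffix of $T$ that begins $|t'|$ positions after the beginning of the fragment $s$, so it starts with $y'y$.
For all other nodes, $Z_\nu=\eps$.
In each group we apply Lemma~\ref{lem:strmask} to these suffixes.

Consider a node $\mu\ne\eps$ with $\Sig(\mu)=\{s_1,\ldots,s_h=\eps\}$, where $s_i=c(\nu_i)$.
The update in Lemma~\ref{lem:extend}(b) only deletes some of the longest elements and adds a new longest one.
Hence $\Sig(\nu_i)=\{s_i,\ldots,s_h\}$, and
\begin{equation}\label{eq:wit}
\opt(\mu,Z_{\nu_i})=s_{i+1}\qquad\text{for }1\le i<h.
\end{equation}
For $i<h-1$ this is Lemma~\ref{lem:triple}, and for $i=h-1$ we have $Z_{\nu_i}=\eps$.

Let $q\in\{x,x\dol\}$, and let $i$ be the smallest index with $Z_{\nu_i}\prec q$; note that $i\le h-1$.
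The node $\nu_i$ is the lowest one in the intersection of $\Sig(\mu)$ with the mask from Lemma~\ref{lem:strmask}.
We have $Z_{\nu_i}\prec q$, and $q\preceq Z_{\nu_{i-1}}$ if $i>1$.
By~\eqref{eq:wit} and Lemma~\ref{lem:basic}(c), $\opt(\mu,q)\in\{s_i,s_{i+1}\}$, and one comparison decides between the two.
For $\mu=\eps$ the answer is $\eps$.

For an arbitrary fragment $v\ne\eps$, we find a base $\mu$ by Lemma~\ref{lem:base} and the suffix $c$ by Lemma~\ref{lem:cand}.
By Lemma~\ref{lem:extend}(a), $\opt(v,q)$ is the better of $c$ and $\opt(\mu,q)$.
\end{proof}

\subsection{Continuations with $k$ fragments}

Fix a node $\mu$ and a group containing it.
For $x\in\Sigma^+$, put $a_x=\opt(\mu,x\dol)$ and $b_x=\opt(\mu,x)$.
Call $x$ \emph{open} if $a_x$ has a successor $a'_x$ in $\Sig(\mu)$ and $a'_xx$ is a prefix of $a_x$.
Since $a_x$ is a fragment, an open $x$ comes with occurrences of $a'_xx$ and of $x$ as \emph{single} fragments.
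If $x$ is not open, then Lemma~\ref{lem:jump} gives $\opt(\mu,xw)\in\{a_x,b_x\}$ for every continuation $w$.

\begin{lemma}\label{lem:two}
Given a non-empty $2$-fragment $x$, we can compute $a_x$ and $b_x$, and test whether $x$ is open, in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
Once $a_x$ is known, the test takes one successor query and one $\lcp$ computation.
If $x$ is a single fragment, Lemma~\ref{lem:one} gives $a_x$ and $b_x$.
Otherwise $x=pq$ for non-empty fragments $p,q$, and we need $\opt(\mu,pw)$ for $w\in\{q,q\dol\}$.
By Lemma~\ref{lem:jump} there are at most three candidates.
Two of them are $a_p$ and $b_p$.
The third exists if $p$ is open and $\opt(a'_pp,w)$ has length at least $|p|$, and it is this string with its suffix $p$ removed.
Lemma~\ref{lem:one} computes all three, because $a'_pp$ is a fragment.
Comparing the candidates takes constant time.
\end{proof}

\begin{theorem}\label{thm:main}
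A text of length $n$ can be preprocessed in $\Oh(n)$ time and space so that \AMSQ take $\Oh(k)$ time and \GMSQ take $\Oh(k^2)$ time.
\end{theorem}
\begin{proof}
Consider an auxiliary query with $w=w_1\cdots w_k$. We may assume that $v$ and all pieces $w_j$ are non-empty.
Find a base $\mu$ of $v$ by Lemma~\ref{lem:base} and the suffix $c$ by Lemma~\ref{lem:cand}.
For $j=1,2,\ldots$, we maintain $x=w_1\cdots w_j$ as a $2$-fragment and apply Lemma~\ref{lem:two} to it.
If $j<k$ and $x$ is open, we replace $x$ by its occurrence as a single fragment, append $w_{j+1}$, and continue.
Otherwise we stop.
At that point $x=w$ or $x$ is not open, and in both cases $\opt(\mu,w)\in\{a_x,b_x\}$.
By Lemma~\ref{lem:extend}(a), $\opt(v,w)\in\{c,a_x,b_x\}$.
The loop takes $\Oh(k)$ time, and so do the two comparisons of $(k+1)$-fragments that select the answer.

For a generalized query with non-empty pieces $v_1,\ldots,v_k$, the answer is either $\MinSuf(v_k)$ or one of the strings $\opt(v_i,v_{i+1}\cdots v_k)\,v_{i+1}\cdots v_k$ with $i<k$.
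Each of these $k$ candidates is computed, and compared with the best one so far, in $\Oh(k)$ time.
\end{proof}

\section{Applications}\label{sec:app}

For completeness, we derive the two consequences below by the reductions used in~\cite{Koc,BGKKS}.

\begin{theorem}\label{thm:rot}
After $\Oh(n)$-time preprocessing, the smallest rotation of a $k$-fragment can be found in $\Oh(k^2)$ time. In particular, \MRQ take $\Oh(1)$ time.
\end{theorem}
\begin{proof}
For a suffix $s$ of $v=v_1\cdots v_k$, the first $|v|$ letters of $sv$ form the right rotation of $v$ by $|s|$ positions, and every rotation arises in this way.
So $|\opt(v,v)|$ is an optimal shift.
The suffix $\opt(v,v)$ is the best of the $k$ candidates $\opt(v_i,v_{i+1}\cdots v_kv)\,v_{i+1}\cdots v_k$, each given by an auxiliary query with a $2k$-fragment.
\end{proof}

\begin{corollary}
After $\Oh(n)$-time preprocessing, the Lyndon factorization $u_1^{p_1}\cdots u_m^{p_m}$ of a $k$-fragment $v$, where $u_1\succ\cdots\succ u_m$, can be computed in $\Oh(k^2m)$ time.
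\end{corollary}
\begin{proof}
The last factor is $u_m=\MinSuf(v)$, and $u_m^{p_m}$ is the largest power of $u_m$ that is a suffix of $v$~\cite{Duval,BGKKS}.
Writing $v=v'u_m$, we have $p_m=1+\lfloor\lcs(v',v)/|u_m|\rfloor$.
We remove this power and repeat.
\end{proof}

\end{document}
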